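\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Prop]{Example}
\newtheorem*{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Prop]{Remark}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\CH}{\mathit{CH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\slt}{\mathfrak{sl}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\homf}{\textsc{Homflypt}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{The \homf{} complex over $\FF[U,V]$ and its concordance invariants}
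\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A homotopy for Rasmussen's differential $d_1$ is used to split Popovi\'c's Khovanov--Rozansky complex over $\FF[U,V]$ into squares and staircases. This determines his invariants $\tau^H$, $\epsilon^H$ and $\phi_j^H$, read off from the summand that survives to $\slt_1$-homology, and proves that they are concordance invariants, as he conjectured.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of what knot Floer homology says about concordance comes from its version over a polynomial ring in two variables, which is the source of the invariants $\tau$, $\epsilon$ and $\phi_j$ \cite{OS,Hom,DHST}. Popovi\'c \cite{Pop} has recently built a complex $\CH(K)$ of the same kind from the reduced \homf{} homology $\Hh(K)$ of a knot, over a field $\FF$ of characteristic $0$. From it he extracts counterparts $\tau^H$, $\epsilon^H$ and $\phi^H_j$, and he conjectures that they are concordance invariants \cite[Conjecture 1.5]{Pop}. He regards this as probably out of reach, for want of cobordism maps on \homf{} homology. We get around this difficulty by computing the complex.

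\begin{Thm}\label{thm:main}
Let $S(K)$ be the $a$-degree of the class that survives in Rasmussen's spectral sequence from $\Hh(K)$ to $\slt_1$-homology.
\begin{enumerate}
\item[(i)] For every knot $K$,
\[
\tau^H(K)=\phi_1^H(K)=\tfrac12S(K),\qquad \epsilon^H(K)=\sgn S(K),\qquad \phi_j^H(K)=0\quad(j\geq2).
\]
\item[(ii)] The invariants $\tau^H$, $\epsilon^H$ and $\phi^H_j$ are smooth concordance invariants. Moreover, $\tau^H$ is a concordance homomorphism with $|\tau^H|\leq g_4$, and this bound is sharp for torus knots.
\end{enumerate}
\end{Thm}

One convention enters this statement. Modulo $UV$, the complex $\CH(K)$ is a sum of local systems and of some number $m$ of snake complexes. If $m=1$, which Popovi\'c expects to hold always, the invariants are read off from the only snake. If $m>1$, a snake has to be selected, and we take the one that carries the surviving class. Proposition~\ref{prop:choice} shows that selecting an extremal snake instead can give a concordance invariant only if it gives the same one. We do not decide whether $m>1$ occurs.

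To describe $\CH(K)$ we need two kinds of complexes. Degrees are written as triples $(a,q,t)$. The variables $U$ and $V$ have degrees $(0,-2,0)$ and $(0,2,2)$, and differentials have degree $(-2,0,-1)$.

\begin{Def}
For $k\geq0$, the \emph{staircase} $\St_k$ is the free complex over $\FF[U,V]$ with generators $y_0,\dots,y_k$ and $z_1,\dots,z_k$, where
\begin{gather*}
\deg y_i=(2k,\,4i-2k,\,2i),\qquad \deg z_i=(2k+2,\,4i-2k-2,\,2i+1),\\
\partial y_i=0,\qquad \partial z_i=Uy_i+Vy_{i-1}.
\end{gather*}
Its dual is denoted by $\St_{-k}$, and a shift of the $t$-degree by $n$ is denoted by $[n]$. A \emph{square} is the Koszul complex of $(U,V)$, with any shift of the three degrees.
\end{Def}

\begin{Thm}\label{thm:structure}
For every knot $K$ there is an isomorphism of graded complexes over $\FF[U,V]$
\[
\CH(K)\ \cong\ \bigoplus_{i=1}^m\St_{k_i}[t_i]\ \oplus\ (\text{a direct sum of squares}).
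\]
Here $(2k_i,-2k_i,t_i)$ runs through the degrees of a homogeneous basis of the homology of $\Hh(K)$ with respect to Rasmussen's differential $d_1$.
\end{Thm}

Thus, although $\CH(K)$ is assembled from a doubly indexed family of operators, all arrows of length greater than one can be removed by a change of basis. The reason is the following homotopy formula.

\begin{Thm}\label{thm:homotopy}
There is an endomorphism $\delta$ of $\Hh(K)$ such that $d_1\delta+\delta d_1$ is multiplication by $(q+a)/2$ in degree $(a,q,t)$. In particular, the homology of $d_1$ is supported where $q+a=0$.
\end{Thm}

The closest earlier work is that of Chandler and Gorsky \cite{CG}. They introduced the operators from which $\CH(K)$ is built, and decomposed $\Hh(K)$ into blocks under $d_1$ and $d_{-1}$; Lemma~\ref{lem:zigzag} is a variant of that decomposition. They also identified $S$ with an $\slt_N$-concordance invariant of Lewark and Lobb \cite{LL} for large $N$, and this is how concordance enters our proof. The method of reaching the $\slt_N$-concordance invariants from \homf{} homology through Rasmussen's spectral sequences goes back to \cite{Lew}. The twisting by roots in the construction of $\delta$ is modelled on Khovanov and Rozansky's action of the Witt algebra \cite{KRW}.

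Section~\ref{sec:overview} fixes conventions and states the results that we quote. Theorems~\ref{thm:homotopy} and~\ref{thm:structure} are proved in Sections~\ref{sec:homotopy} and~\ref{sec:structure}. Section~\ref{sec:concordance} deduces Theorem~\ref{thm:main} and compares the invariants with those of knot Floer homology.

\section{\homf{} homology and its differentials}\label{sec:overview}

We use the gradings of \cite{DGR,Pop}, in which the positive trefoil has generators in degrees $(2,-2,0)$, $(2,2,2)$ and $(4,0,3)$.

\subsection*{Soergel bimodules}
Let $K$ be the closure of a braid $\sigma_{i_1}^{\pm1}\cdots\sigma_{i_\ell}^{\pm1}$ on $r+1$ strands. Let $\hh\subset\FF^{r+1}$ be the hyperplane $\sum x_i=0$, with the restriction of the standard inner product, and let $R=\FF[\hh]$. The \emph{roots} are the linear forms $x_i-x_j$ with $i\neq j$, and $s_i$ is the transposition of $x_i$ and $x_{i+1}$. For $I\subset\{1,\dots,\ell\}$ put
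\[
B_I=R\otimes_{R_1}R\otimes_{R_2}\cdots\otimes_{R_\ell}R,\qquad
R_c=\begin{cases}R^{s_{i_c}}&c\in I,\\ R&c\notin I.\end{cases}
\]
This is a commutative ring. Its tensor factors are numbered $0,\dots,\ell$. The first and the last give the left and right actions of $R$, written $f$ and $f'$. Let $\rho_c$ and $\tilde\rho_c$ be the root $x_{i_c}-x_{i_c+1}$, placed in factor $c-1$ and in factor $c$, respectively.

The Rouquier complex of the braid is a cube with vertices $B_I$. For $c\notin I$, the edge in direction $c$ is one of the following two maps, according to the sign of the crossing:
\[
B_{I\cup\{c\}}\longrightarrow B_I\ \ \text{(the quotient map)},\qquad
B_I\xrightarrow{\ (\rho_c+\tilde\rho_c)/2\ }B_{I\cup\{c\}}.
\]
Let $J$ be the set of crossings of the second kind. The Hochschild homology $\HH(B_I)$ is the homology of the Koszul complex $B_I\otimes\Lambda^\bullet\hh^*$, whose differential is the odd derivation with $dx_i\mapsto x_i-x_i'$. The homology of the cube formed by the $\HH(B_I)$ is the finite-dimensional space $\Hh(K)$ \cite{KR,Kho,Pop2}. An element of $B_I\otimes\Lambda^j\hh^*$ whose coefficients have polynomial degree $p$ satisfies
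\begin{equation}\label{eq:grading}
a=-2j+\text{const},\qquad q=2(p-|I\cap J|)+\text{const},
\end{equation}
with constants that depend only on the braid.

\begin{Prop}[\cite{Ras}, see also \cite{WW}]\label{prop:free}
Each $\HH(B_I)$ is a finitely generated free $R$-module.
\end{Prop}

\subsection*{Rasmussen's differentials}
\begin{Prop}[\cite{Ras}]\label{prop:ras}
The space $\Hh(K)$ carries anticommuting differentials $d_n$ of degree $(-2,2n,-1)$, for $n\geq1$. There is a spectral sequence with first page $(\Hh(K),d_1)$, whose $j$-th differential has degree $(-2j,2j,-1)$. Its limit is one-dimensional and lies in degree $(S,-S,0)$ for some even integer $S=S(K)$.
\end{Prop}

We need a formula for $d_1$. Let $W=\frac12\sum x_i^2$. The element $W-W'$ acts as zero on the bimodules $B_I$ and $R$, so it is null-homotopic on their free resolutions $P$ and $P_0$. Up to a non-zero scalar, $d_1$ is induced by a null-homotopy $h$ on $P$; see \cite[\S3]{CG} and \cite[\S8]{Pop2}.

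One may use a null-homotopy $h_0$ on $P_0$ instead. Indeed, $h\otimes1-1\otimes h_0$ is a chain map on $P\otimes P_0$, which induces $h$ on $P\otimes R$ and $-h_0$ on $B_I\otimes P_0$. Taking for $P_0$ the Koszul resolution, we find that $d_1$ is induced by
\begin{equation}\label{eq:d1}
\omega\longmapsto\tfrac12\textstyle\sum_i(x_i+x_i')\,dx_i\wedge\omega
\qquad\text{on }B_I\otimes\Lambda^\bullet\hh^*.
\end{equation}
Other conventions multiply this map by a non-zero scalar in each degree. That can be compensated by rescaling $\delta$, so it does not affect Theorem~\ref{thm:homotopy}.

\subsection*{The complex over $\FF[U,V]$}
\begin{Prop}[\cite{GHM,CG}]\label{prop:sl2}
The Lie algebra $\slt_2=\langle E,H,F\rangle$ acts on $\Hh(K)$. The operators $E$ and $F$ have degrees $(0,4,2)$ and $(0,-4,-2)$, the operator $H$ acts as $q/2$, and $E$ commutes with every $d_n$.
\end{Prop}

Following \cite{Pop}, put $d_{i|j}=\ad_F^j(d_{i+j})/j!$ and
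\[
\CH(K)=\Hh(K)\otimes\FF[U,V],\qquad \partial=\sum_{i+j\geq1}U^iV^jd_{i|j}.
\]
We abbreviate $d_{0|1}$ to $d_{-1}$.

\begin{Rmk}
It is pointed out in \cite[\S2.1]{Pop} that the construction of the action on reduced homology in \cite{GHM} needs a correction, for which an operator of Sano is proposed. The definition of $\CH(K)$ presupposes such an action. We use no property of it beyond those in Proposition~\ref{prop:sl2}, and by Corollary~\ref{cor:determined} it does not matter which one is chosen.
\end{Rmk}

\begin{Prop}[{\cite[Theorems 1.1--1.3]{Pop}}]\label{prop:pop}
We have $\partial^2=0$, and $\CH(K_1\#K_2)\cong\CH(K_1)\otimes\CH(K_2)$. The quotient $\CH(K)/(UV)$ is homotopy equivalent to a direct sum of snake complexes and local systems, and the summands are unique up to order.
\end{Prop}

The only snake complexes that will occur are the standard complexes $\St_k/(UV)$. These are the knot Floer complexes of the two-stranded torus knots, and their invariants are \cite{DHST}
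\begin{equation}\label{eq:values}
\tau=\phi_1=k,\qquad\epsilon=\sgn k,\qquad\phi_j=0\quad(j\geq2).
\end{equation}

\subsection*{The $\slt_N$-concordance invariants}
Call a homomorphism from the smooth concordance group to $\mathbb R$ a \emph{slice-torus invariant} if it is bounded by $g_4$ and equals $g_4$ on positive torus knots.

\begin{Prop}\label{prop:largeN}
Let $s_{x^N-x}$ be the normalised invariant obtained from reduced $\slt_N$-homology with the potential $x^N-x$ and its root $0$.
\begin{enumerate}
\item[(i)] \textup{\cite{LL}} For every $N\geq2$, $s_{x^N-x}$ is a slice-torus invariant.
\item[(ii)] \textup{\cite[\S2.3]{CG}} For each knot $K$ and all sufficiently large $N$, $s_{x^N-x}(K)=S(K)/2$.
\end{enumerate}
\end{Prop}

(The invariant called $S$ in \cite{CG} has the opposite sign.) Each of the conditions defining a slice-torus invariant involves at most three knots at a time. So it can be checked with a single large $N$, which gives:

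\begin{Cor}\label{cor:S}
$S/2$ is a slice-torus invariant.
\end{Cor}

\section{A homotopy for $d_1$}\label{sec:homotopy}

In this section we prove Theorem~\ref{thm:homotopy}. Away from the root hyperplanes, $\HH(B_I)$ is a sum of copies of the differential forms on $\hh$, and $\delta$ will be a twisted divergence. The work lies in showing that it has no poles along the hyperplanes.

For $e\subset I$, let $w_c(e)$ be the product, in increasing order of $b$, of the $s_{i_b}$ with $b\in e$ and $b\leq c$. There is a homomorphism of $R$-algebras
\[
\ev_e\colon B_I\to R,\qquad f_0\otimes\dots\otimes f_\ell\mapsto\prod_c w_c(e)(f_c).
\]
It sends each $\rho_c$ to a root. Call $e$ \emph{closed} if $w_\ell(e)=1$. All localisations below are taken with respect to the left action of $R$.

\begin{Lem}\label{lem:local}
Let $\pp\subset R$ be a prime ideal of height at most one.
\begin{enumerate}
\item[(i)] If $\pp$ contains no root, then the $\ev_e$ give an isomorphism $(B_I)_\pp\cong\prod_{e\subset I}R_\pp$.
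\item[(ii)] Let $\pp=(\alpha)$ for a root $\alpha$ with reflection $s$, and let $u=(u_1,\dots,u_{r-1})$ be a basis of the $s$-invariant linear forms. Then $(B_I)_\pp$ is a product of rings of the form
\[
A=R_\pp[\alpha_1,\dots,\alpha_k]/(\alpha_1^2-\alpha^2,\dots,\alpha_k^2-\alpha^2),\qquad k\geq0.
\]
Write $\alpha_0=\alpha$. In each such factor, every $\rho_c$ is a unit or equals some $\pm\alpha_j$. The right action is $f'=(vf)(u,\alpha_k)$ for some permutation $v$. The maps $\ev_e$ that factor through $A$ are the substitutions $\alpha_j\mapsto\pm\alpha$ for $1\leq j\leq k$.
\end{enumerate}
\end{Lem}

\begin{proof}
Build $B_I$ one tensor factor at a time. If $c\notin I$, nothing changes at step $c$. If $c\in I$, one adjoins the element $\tilde\rho_c$, subject to $\tilde\rho_c^2=\rho_c^2$. When $\rho_c$ is a unit, this doubles the ring, with $\tilde\rho_c=\pm\rho_c$ in the two copies. This proves (i).

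For (ii), suppose inductively that we are in a factor $A$ with $k$ variables, in which the tensor factor $c-1$ acts by $f\mapsto(vf)(u,\alpha_k)$. Put $\gamma=v(x_{i_c}-x_{i_c+1})$, so that $\rho_c=\gamma(u,\alpha_k)$. The ring $A$ is local, with maximal ideal $(\alpha_0,\dots,\alpha_k)$. So $\rho_c$ is a unit if $\gamma\neq\pm\alpha$, and $\rho_c=\pm\alpha_k$ otherwise. Now let $c\in I$. In the first case $A$ is doubled, and the permutations of the two copies are $v$ and $vs_{i_c}$. In the second case $vs_{i_c}v^{-1}=s$, so $v$ takes $s_{i_c}$-invariant linear forms to linear forms in $u$. Hence $\pm\tilde\rho_c$ is a new variable $\alpha_{k+1}$, and the tensor factor $c$ acts by $f\mapsto(vf)(u,\alpha_{k+1})$. In both cases the two signs in $\tilde\rho_c\mapsto\pm\rho_c$ correspond to $c\notin e$ and $c\in e$, which gives the last claim.
\end{proof}

Let $Q$ be the field of fractions of $R$, and $\Omega=Q\otimes\Lambda^\bullet\hh^*$ the space of rational differential forms. For closed $e$, the map $\ev_e$ kills the Koszul differential. So we obtain a map
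\[
\HH(B_I)\longrightarrow\Omega_I:=\bigoplus_{e\subset I\text{ closed}}\Omega .
\]
It becomes an isomorphism after tensoring with $Q$. This follows from Lemma~\ref{lem:local}(i) for $\pp=0$, because the Koszul complex of a non-closed $e$ is acyclic over $Q$. By Proposition~\ref{prop:free} the map is injective, and its image $\LL_I$ satisfies
\begin{equation}\label{eq:reflexive}
\LL_I=\bigcap_{\operatorname{ht}\pp=1}(\LL_I)_\pp .
\end{equation}
By \eqref{eq:d1}, $d_1$ acts on each summand of $\Omega_I$ as $dW\wedge$.

Choose bases $(v_b)$ and $(v^b)$ of $\hh$ that are dual under the inner product. Define the divergence $\delta_0=\sum_b\iota_{v_b}\partial_{v^b}$ on $\Omega$, where $\iota$ is contraction and $\partial_{v^b}$ differentiates the coefficients. It does not depend on the bases. Let $\omega$ be a $j$-form with homogeneous coefficients of degree $p$. The Leibniz rule gives
\begin{equation}\label{eq:cartan}
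\delta_0(dW\wedge\omega)+dW\wedge\delta_0\omega
=\sum_b\iota_{v_b}\bigl(\langle v^b,dx\rangle\wedge\omega\bigr)+\sum_b\langle v_b,x\rangle\,\partial_{v^b}\omega
=(r-j+p)\,\omega .
\end{equation}
Now put
\[
\mu_{I,e}=\prod_{c\in I\cap J}\ev_e(\rho_c),
\]
and let $\delta$ act on the summand of $\Omega_I$ indexed by $e$ as $\mu_{I,e}\circ\delta_0\circ\mu_{I,e}^{-1}$.

\begin{Lem}\label{lem:regular}
The operator $\delta$ preserves $\LL_I$.
\end{Lem}

\begin{proof}
By \eqref{eq:reflexive}, it suffices to treat $(\LL_I)_\pp$ for $\pp$ of height one. This module is the direct sum of the contributions of the factors in Lemma~\ref{lem:local}. A factor through which no closed $e$ passes contributes nothing.

Consider a factor $R_\pp$ with closed $e$, arising from case (i), or from case (ii) with $k=0$. It contributes $R_\pp\otimes\Lambda^\bullet\hh^*$. Here no $\rho_c$ with $c\in I$ equals $\pm\alpha$, since that would have produced a variable $\alpha_1$. So $\mu_{I,e}$ is a unit of $R_\pp$, and the contribution is preserved.

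There remain the factors $A$ with $k\geq1$ and $v\in\{1,s\}$. Changing the sign of $\alpha_k$ if necessary, we may assume $v=1$. The closed $e$ are then those with $\alpha_k\mapsto\alpha$. Let $\bar A$ be the image of $A$ in the product of the copies of $R_\pp$ indexed by these $e$. The Koszul differential sends $du_i$ to $0$ and $d\alpha$ to $\alpha-\alpha_k$. The annihilator of $\alpha-\alpha_k$ in $A$ is $(\alpha+\alpha_k)A$, whose image is $\alpha\bar A$. So the contribution of $A$ is
\begin{equation}\label{eq:lattice}
(\bar A\ \oplus\ \alpha\bar A\,d\alpha)\otimes\Lambda^\bullet(du_1,\dots,du_{r-1}).
\end{equation}

Let $\xi$ be one of the vector fields $\partial_{u_i}$ or $\alpha\partial_\alpha$. It extends to a derivation of $A$, by $\partial_{u_i}\alpha_j=0$ and $(\alpha\partial_\alpha)\alpha_j=\alpha_j$, and this extension commutes with the maps $\ev_e$. Thus $\xi$ preserves $\bar A$. On the summand indexed by $e$ put
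\[
\nabla_\xi=\mu_{I,e}\circ\xi\circ\mu_{I,e}^{-1}
=\xi-\sum_{c\in I\cap J}\frac{\xi(\ev_e\rho_c)}{\ev_e\rho_c}.
\]
As $e$ varies, each fraction defines an element of $\bar A$. If $\rho_c$ is a unit, it is the image of $\xi(\rho_c)\rho_c^{-1}$. If $\rho_c=\pm\alpha_j$, it is the constant $0$ or $1$. Hence $\nabla_\xi$ preserves $\bar A$.

The hyperplane $\alpha=0$ is orthogonal to the line $u=0$. So $\delta$ is a linear combination of the operators $\iota_{\partial_{u_i}}\nabla_{\partial_{u_j}}$ and $\iota_{\partial_\alpha}\nabla_{\partial_\alpha}$. Those of the first kind preserve both summands of \eqref{eq:lattice}. The last one kills the first summand. For $f\in\bar A$ and $\eta\in\Lambda^\bullet(du)$, it sends $\alpha f\,d\alpha\wedge\eta$ to $(f+\nabla_{\alpha\partial_\alpha}f)\,\eta$, which lies in the first summand.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homotopy}]
Let $c\notin I$ and $I'=I\cup\{c\}$. We first check that $\delta$ commutes with the edge in direction $c$.

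If $c\notin J$, the edge induces the projection $\Omega_{I'}\to\Omega_I$ onto the summands with $c\notin e$, and $\mu_{I',e}=\mu_{I,e}$ for those $e$.

If $c\in J$, note that $\ev_e$ sends $(\rho_c+\tilde\rho_c)/2$ to $\ev_e(\rho_c)$ when $c\notin e$, and to $0$ when $c\in e$. So the edge maps the summand of $\Omega_I$ indexed by $e$ to the summand of $\Omega_{I'}$ with the same index, by multiplication with $\ev_e(\rho_c)=\mu_{I',e}/\mu_{I,e}$.

In both cases the edge commutes with $\delta$. By Lemma~\ref{lem:regular}, $\delta$ therefore induces an endomorphism of $\Hh(K)$. The polynomial $\mu_{I,e}$ has degree $|I\cap J|$. So by \eqref{eq:cartan} and \eqref{eq:grading}, the operator $d_1\delta+\delta d_1$ is multiplication by
\[
r-j+p-|I\cap J|=\tfrac12(q+a)+C,
\]
where $C$ depends only on the braid. This operator vanishes on the homology of $d_1$. By Proposition~\ref{prop:ras}, that homology is non-zero in degree $(S,-S,0)$. Hence $C=0$.
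\end{proof}

\section{From the homotopy to squares and staircases}\label{sec:structure}

Let $\EE=\End_\FF\Hh(K)$, a finite-dimensional graded algebra on which $\slt_2$ acts by commutators. Let $\slt_2$ act on $\FF[U,V]$ by $E=-V\partial_U$ and $F=-U\partial_V$. It then acts by derivations on $\EE\otimes\FF[U,V]$, and the invariant elements form a subalgebra.

\begin{Lem}\label{lem:invariant}
Taking the coefficient of $U^n$ is a bijection from the invariant elements of $\EE\otimes\FF[U,V]$ of polynomial degree $n$ to the elements $c\in\EE$ of $q$-degree $2n$ with $[E,c]=0$. Its inverse is
\[
c\longmapsto\langle c\rangle=\sum_{j=0}^nU^{n-j}V^j\ad_F^j(c)/j!\,.
\]
\end{Lem}

\begin{proof}
The element $\sum_jU^{n-j}V^jf_j$ is killed by $F$ if and only if $[F,f_j]=(j+1)f_{j+1}$ for all $j$. It is killed by $E$ if and only if $[E,f_j]=(n-j+1)f_{j-1}$ for all $j$. Here $f_{-1}=f_{n+1}=0$. These are the relations of the irreducible representation generated by a highest weight vector $f_0$ of weight $n$.
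\end{proof}

In particular $\partial=\sum_n\langle d_n\rangle$ is invariant. Its linear part is $\partial_1=Ud_1+Vd_{-1}$.

\begin{Lem}\label{lem:primitive}
Let $n\geq2$, and let $c\in\EE$ have degree $(-2,2n,-1)$. Suppose that $[E,c]=0$ and $d_1c+cd_1=0$. Then $c=d_1b-bd_1$ for some $b\in\EE$ of degree $(0,2n-2,0)$ with $[E,b]=0$.
\end{Lem}

\begin{proof}
For $f\in\EE$ of $a$-degree $2i$, put $Df=d_1f-(-1)^ifd_1$. This differential commutes with $\ad_E$. Its homology is the algebra of endomorphisms of the homology of $d_1$. By Theorem~\ref{thm:homotopy}, a homogeneous $D$-cycle with $q+a\neq0$ is therefore a boundary.

The cycle $c$ has $q+a=2n-2\neq0$, so $c=Db_0$ with $b_0$ of degree $(0,2n-2,0)$. Next, $[E,b_0]$ is a cycle with $q+a=2n+2$, so $[E,b_0]=Db_1$ for a homogeneous $b_1$ of weight $n$. In a finite-dimensional representation of $\slt_2$, the operator $E$ maps the weight space $n-2$ onto the weight space $n$ whenever $n\geq1$. So $b_1=[E,b_2]$ with $b_2$ homogeneous. Then $b=b_0-Db_2$ has the required properties.
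\end{proof}

\begin{Prop}\label{prop:linear}
The complex $\CH(K)$ is isomorphic to $(\Hh(K)\otimes\FF[U,V],\partial_1)$.
\end{Prop}

\begin{proof}
Suppose that, after conjugation, the differential is an invariant element of degree $(-2,0,-1)$ of the form
\[
\partial=\partial_1+\langle c\rangle+(\text{terms of polynomial degree}>n),
\]
where $n\geq2$ and $c$ has degree $(-2,2n,-1)$. This holds initially with $n=2$. The coefficient of $U^{n+1}$ in $\partial^2=0$ gives $d_1c+cd_1=0$. Choose $b$ as in Lemma~\ref{lem:primitive}, and put $h=\langle b\rangle$. This is an invariant element of degree $(0,0,0)$ and of polynomial degree $n-1$.

The invariant elements $\partial_1h-h\partial_1$ and $\langle c\rangle$ have the same coefficient of $U^n$, so they are equal by Lemma~\ref{lem:invariant}. By the same lemma $h^i=\langle b^i\rangle$, which vanishes for large $i$ because $b$ raises the $q$-degree. Thus $e^h$ is an invariant graded automorphism, and
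\[
e^h\partial e^{-h}=\partial_1+(\text{terms of polynomial degree}>n).
\]
We may now repeat the argument with $n+1$. The process ends, since $\EE$ vanishes in large $q$-degree.
\end{proof}

Since $\partial_1^2=0$, the space $\Hh(K)$ is a graded module over the exterior algebra $\Lambda$ on $d_1$ and $d_{-1}$. These operators have degrees $(-2,2,-1)$ and $(-2,-2,-3)$. A \emph{zigzag} is a $\Lambda$-module with a homogeneous basis arranged along a path, such that neighbours are joined alternately by $d_1$ and $d_{-1}$, every vertex is a source or a sink, and there are no other arrows. Along a zigzag, $q$ is monotone and changes in steps of $2$. All sources have the same $a$-degree, which exceeds that of the sinks by $2$.

\begin{Lem}\label{lem:zigzag}
The $\Lambda$-module $\Hh(K)$ is the direct sum of a graded free module and of zigzags with an odd number of vertices. The ends of a zigzag with $2k+1$ vertices have $q$-degrees $\pm2k$. Their $a$-degree is $2k$ if they are sinks and $-2k$ if they are sources.
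\end{Lem}

\begin{proof}
The algebra $\Lambda$ is self-injective, and its socle is spanned by $d_1d_{-1}$. Splitting off free summands, we are left with a module $M$ on which $d_1d_{-1}=0$. Let $M_0=d_1M+d_{-1}M$, and let $M_1$ be a graded complement. Both differentials kill $M_0$ and map $M_1$ to $M_0$. So the homogeneous pieces of $M_0$ and $M_1$ form a representation of a disjoint union of quivers of type $A$. By Gabriel's theorem, $M$ is a sum of zigzags.

By Theorem~\ref{thm:homotopy}, the homology of $d_1$ lies where $q=-a$. The automorphism $e^Fe^{-E}e^F$ of $\Hh(K)$ preserves $a$, negates $q$, and conjugates $d_1$ to $\pm d_{-1}$. So the homology of $d_{-1}$ lies where $q=a$. In a zigzag, the homology of either differential is spanned by the ends that do not meet an arrow of that differential.

Consider a zigzag with $2k>0$ vertices. Its first and last arrows are of the same kind. If they are $d_{-1}$-arrows, then both ends contribute to the homology of $d_1$. But the end with the larger $q$-degree is a source and the other is a sink, so their values of $q+a$ differ by $(4k-2)+2\neq0$. This is a contradiction. If they are $d_1$-arrows, the same argument applies to $q-a$.

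In a zigzag with $2k+1$ vertices, the two ends have the same $a$-degree and their $q$-degrees differ by $4k$. One end carries the homology of $d_1$, and the other that of $d_{-1}$. So the $q$-degrees are $\mp a$, and $|a|=2k$. Finally, the homology of $d_1$ sits at the end with the smaller $q$-degree if the ends are sinks, and at the other end if they are sources. This determines the sign of $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Proposition~\ref{prop:linear}, a decomposition of the $\Lambda$-module $\Hh(K)$ gives one of $\CH(K)$. Take the decomposition of Lemma~\ref{lem:zigzag}. A free summand of rank one gives a square, and contributes nothing to the homology of $d_1$. A zigzag contributes a single class, in some degree $(2k_i,-2k_i,t_i)$, and it gives the complex $\St_{k_i}[t_i]$.
\end{proof}

\begin{Cor}\label{cor:determined}
The isomorphism type of $\CH(K)$ is determined by the graded dimensions of $\Hh(K)$ and of its $d_1$-homology. The number $m$ of snake complexes is the dimension of that homology. Thus $m=1$ if and only if the spectral sequence of Proposition~\ref{prop:ras} has no differentials beyond $d_1$.
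\end{Cor}

\begin{proof}
The staircases are determined by the homology of $d_1$. What remains of the graded dimension of $\Hh(K)$ then determines the squares. Modulo $UV$, a staircase is a snake complex and a square is a local system, so the uniqueness in Proposition~\ref{prop:pop} identifies $m$. The last claim holds because the limit of the spectral sequence is one-dimensional.
\end{proof}

The condition $m=1$ is therefore the prediction of \cite{DGR} that $d_1$ has one-dimensional homology. It has been checked for all prime knots with at most ten crossings \cite{CG}.

\section{Concordance invariance}\label{sec:concordance}

The surviving class is represented by a class in the homology of $d_1$ of degree $(S,-S,0)$. By Theorem~\ref{thm:structure}, there is a staircase whose $d_1$-homology lies in this degree, and every such staircase is isomorphic to $\St_{S/2}$. Its reduction modulo $UV$ is the snake that we select. When $m=1$, it is the only one.

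\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is \eqref{eq:values} with $k=S(K)/2$. Part (ii) follows from (i) and Corollary~\ref{cor:S}.
\end{proof}

The selected summand is determined over $\FF[U,V]$, and not only modulo $UV$. So any other invariant read off from it, such as an analogue of $\Upsilon$ or $\nu^+$, is a concordance invariant too. For knots with $m=1$ we obtain a statement about the whole complex.

\begin{Cor}
Let $K_0$ and $K_1$ be concordant knots with $m=1$. Then $\CH(K_0)$ and $\CH(K_1)$ become isomorphic after adding squares to both.
\end{Cor}

\begin{proof}
Each is a sum of $\St_{S/2}$ and squares, and $S(K_0)=S(K_1)$.
\end{proof}

Let us return to the selection of the snake. By Theorem~\ref{thm:structure}, every snake has $\phi_j=0$ for $j\geq2$, and its $\epsilon$ and $\phi_1$ are determined by its $\tau$. So a selection only affects $\tau^H$. Let $\tau_{\max}(K)$ and $\tau_{\min}(K)$ be the largest and the smallest of the $k_i$.

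\begin{Prop}\label{prop:choice}
If $\tau_{\max}$ is a concordance invariant, then it equals $S/2$. The same holds for $\tau_{\min}$. Both are concordance invariants if and only if $m=1$ for all knots.
\end{Prop}

\begin{proof}
By Proposition~\ref{prop:pop} and the K\"unneth formula, the homology of $d_1$ is multiplicative under connected sum. So $\tau_{\max}$ is additive. If it is a concordance invariant, then
\[
0=\tau_{\max}(K)+\tau_{\max}(-K)\geq\tfrac12S(K)+\tfrac12S(-K)=0.
\]
Since $\tau_{\max}\geq S/2$ for each of the two knots, equality holds for each. The case of $\tau_{\min}$ is analogous.

If $m=1$ for all knots, both invariants equal $S/2$. If $m>1$ for some knot, then its spectral sequence has a non-zero higher differential. This changes the $a$-degree, so $\tau_{\max}>\tau_{\min}$ for that knot, and they cannot both equal $S/2$.
\end{proof}

The homomorphisms $\phi^H_j$ span a space of dimension one, whereas the $\phi_j$ are linearly independent \cite{DHST}. The following examples show that neither family determines the other.

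\begin{Ex}
The torus knot $T(3,4)$ has $S=6$ and $m=1$, and its \homf{} homology has dimension $11$. So its complex is the sum of $\St_3$ and one square. The invariants $\tau^H$, $\epsilon^H$ and $\phi_j^H$ all vanish on $T(3,4)\#-T(2,7)$, while $\phi_2$ takes the value $1$ on this knot.
\end{Ex}

\begin{Ex}
For odd $n\geq5$, let $K_n$ be the pretzel knot $P(n,2-n,2)$. It is quasi-alternating with $\tau(K_n)=1$, and the part of $\Hh(K_n)$ with $t=0$ lies in $a$-degree $0$ \cite[\S6]{Lew}. Hence $S(K_n)=0$. The knot $K_n\#-T(2,3)$ has thin knot Floer homology and $\tau=0$, so $\epsilon$ and all $\phi_j$ vanish on it. On the other hand, Theorem~\ref{thm:main} gives it $\tau^H=\epsilon^H=\phi_1^H=-1$.
\end{Ex}

\end{document}
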